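\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\TT}{\{\{T_1\}\}\cdots\{\{T_{d-1}\}\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ct}{ct}

\title[Norm residue formulae for higher local fields]
{An algebraic proof of the norm residue formulae for higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Fl\'orez's explicit reciprocity law for the
Kummer pairing of a one-dimensional formal group over a higher local field,
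with the same explicit bounds. From higher class field theory we use only the
functoriality of the reciprocity map. The Parshin topology, topological Milnor
$K$-groups and the duality theorem for the generalized trace are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

An explicit reciprocity law computes a norm residue symbol directly from its
arguments. The model is the formula of Artin and Hasse \cite{AH} for the
Hilbert symbol of $L=\mathbb{Q}_p(\zeta)$, where $p>2$ and $\zeta$ is a root of
unity of order $p^n$. For a principal unit $u$ it reads
\[
(u,\zeta)_{p^n}=\zeta^{-\Tr_{L/\mathbb{Q}_p}(\log u)/p^n}.
\]
Iwasawa \cite{Iw} showed that, when $u$ is close enough to $1$, the second
argument may be any principal unit $w$, provided the factor
$d\log w/d\log\zeta$ is inserted under the trace. Wiles \cite{Wi} found the
corresponding law for Lubin--Tate groups, and Kolyvagin \cite{Ko} treated all
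one-dimensional formal groups of finite height.

Fl\'orez (\cite{Fl} Theorem 5.3.1) extended Kolyvagin's law to higher local
fields of mixed characteristic, and he refined the result for Lubin--Tate
groups in \cite{Fl2}. Related formulae are due to Kurihara \cite{Ku} and
Zinoviev \cite{Zi} for the Hilbert symbol, and to Benois \cite{Be} and Fukaya
\cite{Fu} for $p$-divisible groups. Those of Benois and Fukaya restrict the
point of the formal group, whereas Fl\'orez's allows every point and restricts
the other argument to norms. Kolyvagin's method has also been carried over to
formal Drinfeld modules \cite{AO}.

The only proof of Fl\'orez's theorem known to us is the original one. The
purpose of this article is to give a simpler one.

\subsection{Description of the formulae and of the proof}\label{description}

Let $S\subset K$ be finite extensions of $\mathbb{Q}_p$, let $C=\OO_S$, and let
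$\pi$ be a uniformizer of $C$. Let $F$ be a one-dimensional formal $C$-module
of finite height over $\OO_K$, with logarithm $l$. The kernel $\kappa_n$ of
$[\pi^n]$ is a free $C/\pi^n$-module. A basis of $\varprojlim\kappa_n$, fixed
once and for all, gives coordinates on every $\kappa_n$, and a superscript $i$
denotes the $i$th one.

For a $d$-dimensional local field $\La\supset K(\kappa_n)$ with maximal ideal
$\mu_\La$, the Kummer pairing is
\begin{equation}\label{pairing}
K_d(\La)\times F(\mu_\La)\to\kappa_n,\qquad
(\alpha,x)_{\La,n}=\Upsilon_\La(\alpha)(z)\ominus z,\quad [\pi^n](z)=x,
\end{equation}
where $\Upsilon_\La$ is the reciprocity map. The result is the following; the
bounds on the levels are given in Theorem \ref{main}.

\begin{theorem*}[Fl\'orez]
Let $n<m\le k<t$ be suitable levels, and let $T_1,\dots,T_d$ be local
parameters of $\Ma=\La(\kappa_t)$. For a suitable $\ee\in\kappa_t$ there is a
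constant $c$ such that
\[
(\{T_1,\dots,T_{d-1},u\},\ee)^i_{\Ma,k}=\T_{\Ma/S}(c\log u)
\]
for $u$ close to $1$, where $\T_{\Ma/S}$ is the generalized trace. For all
$\alpha=\{a_1,\dots,a_d\}\in K_d(\Ma)$ and all $x\in F(\mu_\La)$ one has
\[
(N_{\Ma/\La}\alpha,x)^i_{\La,n}
=\T_{\Ma/S}\left(\frac{-c}{l'(\ee)\,\partial\ee/\partial T_d}\,
\frac{T_1\cdots T_{d-1}}{a_1\cdots a_d}\,
\det\left[\frac{\partial a_r}{\partial T_j}\right] l(x)\right).
\]
\end{theorem*}

Our proof departs from that of \cite{Fl} in four places.

\begin{enumerate}
\item In \cite{Fl} the pairing with an arbitrary $\alpha$ is first written as a
trace. This takes topological $K$-groups, the sequential continuity of the
reciprocity map and of the pairing, and a duality theorem for the Parshin
topology (\S\S 2.1, 2.3, 3.1, 3.2 there). We omit this step and compute in the
module of \emph{all} $C$-linear functionals.

\item Only one functional then has to be written as a trace, the one attached
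to $\ee$. Since the substitution $T_j\mapsto T_j^2$ fixes $\ee$, this
functional satisfies an invariance relation, which forces it to factor through
the constant term. No continuity is involved (Proposition \ref{artinhasse}).

\item The differentiability of the pairing follows by comparing two solutions
of one functional equation (Proposition \ref{jacobian}). Together with one
identity between Eisenstein polynomials (Lemma \ref{partials}), this replaces
the calculus of infinite formal sums and the structure theory of differentials
in \cite{Fl} \S\S 3.5, 4, 5.1.

\item The divisibility of $c$ by $\partial\ee/\partial T_d$ is read off from an
annihilator. In \cite{Fl} (Proposition 5.2.2 and Lemma 5.2.1) it requires a
limit over auxiliary tame extensions.
\end{enumerate}

Several ingredients come from earlier work, although we prove them here. The
norm series and the relation obtained by perturbing it (Lemma \ref{normseries}
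and Proposition \ref{psirho}) are Kolyvagin's (cf.\ \cite{Ko} Propositions 3.1
and 4.1, and \cite{Fl} Propositions 2.4.1 and 3.3.3). So are the normalization
at a torsion point and the final change of level, including Lemma \ref{small}.
The monomials used in Proposition \ref{jacobian} appear in \cite{Fl} \S 3.5.
Differentiating symbols before invoking any duality is in the spirit of
Kurihara's exponential homomorphism \cite{Ku}; he reaches the constant term
through Kato's residue map. Recognizing a residue by its invariance under
substitutions is a familiar idea (see \cite{Le} for continuous pairings), and
the infinite sums by which we avoid continuity are a form of Eilenberg's
swindle.

Section \ref{sec-pairing} recalls the pairing and constructs the norm series.
Section \ref{sec-iwasawa} derives the functional equation, and Section
\ref{sec-der} solves it. The formulae are deduced in Section \ref{sec-main}.
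The Appendix contains the numerical estimates on the levels.

\subsection{Notation}\label{notation}

Throughout, $p>2$, all levels are positive integers, $v$ is the valuation with
$v(p)=1$, and $\varrho=1/v(\pi)$. We put $K_n=K(\kappa_n)$ and write
$\oplus,\ominus$ for the operations of $F$. Recall that
$l'\in\OO_K[[X]]^\times$ and that $l\circ[a]=a\,l$ for $a\in C$.

Our $d$-dimensional local fields $\Ma$ contain $K$ and have first residue field
of characteristic $p$. We write $\OO_\Ma$, $\mu_\Ma$ and $\pi_\Ma$ for the
discrete valuation ring, its maximal ideal and a uniformizer, and we put
\[
\mu_{\Ma,1}=\{y\in\Ma: v(y)>1/(p-1)\}.
\]
The maps $\log:1+\mu_{\Ma,1}\to\mu_{\Ma,1}$ and
$l:F(\mu_{\Ma,1})\to\mu_{\Ma,1}$ are isomorphisms, and the second preserves $v$
(\cite{Si} IV.6). Their inverses are $\exp$ and $\exp_F$. The only topology we
use is that of $v$.

For a complete discretely valued field $E$, the field $E\{\{T\}\}$ consists of
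the series $\sum_{\nu\in\mathbb{Z}}y_\nu T^\nu$ whose coefficients are bounded
and tend to $0$ as $\nu\to-\infty$. Its valuation is $\min_\nu v(y_\nu)$. As in
\cite{Fl} \S 1.3, we fix local parameters $T_1,\dots,T_{d-1},T_d=\pi_\Ma$ and
present $\Ma$ as a finite totally ramified extension of a standard field
\[
\Ma_{(0)}=M_{(0)}\TT,\qquad M_{(0)}/K\ \text{finite and unramified}
\]
(cf.\ \cite{Inv} Part I, \S 1). Both have residue field
$\mathbb{F}((\overline T_1))\cdots((\overline T_{d-1}))$, where $\mathbb{F}$ is
the residue field of $M_{(0)}$. We let $P$ be the Eisenstein polynomial of
$\pi_\Ma$ over $\Ma_{(0)}$ and put $D(\Ma/K)=P'(\pi_\Ma)\OO_\Ma$.

\section{The Kummer pairing}\label{sec-pairing}

\subsection{Higher local class field theory}

Symbols in the Milnor group $K_d$ are multilinear and skew-symmetric. For a
finite extension $\Ma/\La$ the norm satisfies
\begin{equation}\label{projection}
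N_{\Ma/\La}\{a_1,\dots,a_{d-1},b\}=\{a_1,\dots,a_{d-1},N_{\Ma/\La}b\}
\qquad(a_j\in\La^\times,\ b\in\Ma^\times)
\end{equation}
(cf.\ \cite{GS} Chapter 7). We need only the following part of class field
theory (cf.\ \cite{Ka} and \cite{Inv} Part I, \S 5).

\begin{thm}[Kato]
Every $d$-dimensional local field $\La$ has a reciprocity homomorphism
$\Upsilon_\La:K_d(\La)\to\mathrm{Gal}(\La^{\mathrm{ab}}/\La)$. These maps are
compatible with isomorphisms of $d$-dimensional local fields, and
$\Upsilon_\La(N_{\Ma/\La}\alpha)=\Upsilon_\Ma(\alpha)|_{\La^{\mathrm{ab}}}$ for
every finite extension $\Ma/\La$ and every $\alpha\in K_d(\Ma)$.
\end{thm}

The pairing \eqref{pairing} is additive in $\alpha$ and $C$-linear in $x$. Its
definition and the theorem give three further rules.
\begin{itemize}
\item[(P1)] If $\Ma/\La$ is finite, $\alpha\in K_d(\Ma)$ and $x\in F(\mu_\La)$,
then $(N_{\Ma/\La}\alpha,x)_{\La,n}=(\alpha,x)_{\Ma,n}$.
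\item[(P2)] If $n\le t$ and $\kappa_t\subset\Ma$, then $(\alpha,x)^i_{\Ma,n}$
is the reduction of $(\alpha,x)^i_{\Ma,t}$ modulo $\pi^n$.
\item[(P3)] If an isomorphism $\phi:\La\to\La'$ of $d$-dimensional local fields
is the identity on $K_n$, then
$(\phi\alpha,\phi x)_{\La',n}=(\alpha,x)_{\La,n}$.
\end{itemize}

\subsection{A norm series}

\begin{lemma}\label{normseries}
Given $t$, there is a series $\theta\in X\cdot\OO_K[[X]]^\times$ such that
\[
(\{a_1,\dots,a_{d-1},a\},\theta(a))_{\Ma,t}=0
\]
whenever $\Ma\supset K_t$, $a_1,\dots,a_{d-1}\in\Ma^\times$ and
$0\ne a\in\mu_\Ma$.
\end{lemma}

\begin{proof}
Since $F$ has finite height, Weierstrass preparation over the complete local
ring $\OO_K[[X]]$ gives
\[
[\pi^t](Z)-X=A(X,Z)\,B(X,Z),
\]
where $A$ is a distinguished polynomial in $Z$ and $B$ is a unit. The series
$r(X)=(-1)^{\deg A}A(X,0)=\pm X/B(X,0)$ has an inverse $\theta$ under
composition.

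Put $x=\theta(a)$. Then $a=r(x)$ is the product of the roots of $A(x,Z)$. These
roots solve $[\pi^t](z)=x$, so they differ by points of $\kappa_t\subset\Ma$
and all generate the same field $\Ma'$ over $\Ma$. Grouping them by irreducible
factors of $A(x,Z)$ shows that $a$ is a norm from $\Ma'$. Over $\Ma'$ the point
$x$ pairs trivially with everything, so \eqref{projection} and (P1) finish the
proof.
\end{proof}

\section{The Iwasawa map}\label{sec-iwasawa}

From now on the coordinate $i$ is fixed, and we assume
\begin{equation}\label{A}
\Ma\supset K_t,\qquad t\ge 2k+\varrho-1.
\end{equation}
Then $q=p^{\lceil k/\varrho\rceil}$ satisfies $\pi^k\mid q$ and
$q\pi^k\mid\pi^t$. We abbreviate $\OO_\Ma,\mu_\Ma,\mu_{\Ma,1}$ to
$\OO,\mu,\mu_1$.

\subsection{Functionals and the generalized trace}

Let
\[
W=\mathrm{Hom}_C(\mu_1,C/\pi^k)
\]
be the group of all $C$-linear maps. The rule $(aw)(y)=w(ay)$ makes it an
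$\OO$-module killed by $\pi^k$.

Let $\ct:E\TT\to E$ denote the constant term. The generalized trace is
\[
\T=\T_{\Ma/S}=\Tr_{M_{(0)}/S}\circ\ct\circ\Tr_{\Ma/\Ma_{(0)}}.
\]
If $E\subset\Ma$ is finite over $M_{(0)}$, then $\Ea=E\TT$ equals
$E\otimes_{M_{(0)}}\Ma_{(0)}$ and is a subfield of $\Ma$. The trace of
$\Ea/\Ma_{(0)}$ acts coefficientwise, so
\begin{equation}\label{trace}
\T=\Tr_{E/S}\circ\ct\circ\Tr_{\Ma/\Ea}.
\end{equation}
For the same reason $\T_{\Ma/S}=\T_{\La/S}\circ\Tr_{\Ma/\La}$ for a finite
extension $\Ma/\La$ whose standard subfields are \emph{compatible}. By this we
mean that the same $T_1,\dots,T_{d-1}$ serve for both fields and that
$\Ma_{(0)}=M_{(0)}\La_{(0)}$.

Put $R=\{w\in\Ma:\T(w\mu_1)\subset C\}$. By the definition of $R$, the
$\OO$-linear map
\begin{equation}\label{embedding}
R/\pi^kR\longrightarrow W,\qquad w\longmapsto\big(y\mapsto\T(wy)\big),
\end{equation}
is injective. We shall not need to know its image.

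\subsection{The maps $\psi$ and $\rho$}

We define the Iwasawa map $\Psi:K_d(\Ma)\to W$ by
\[
\Psi(\alpha)(y)=(\alpha,\exp_F y)^i_{\Ma,k}.
\]
Fix $a_1,\dots,a_{d-1}\in\Ma^\times$. For $a\in\Ma^\times$, $x\in F(\mu)$ and
$y\in\mu_1$ put
\[
\psi(a)=\Psi\{a_1,\dots,a_{d-1},a\},\qquad
\rho(x)(y)=(\{a_1,\dots,a_{d-1},\exp y\},x)^i_{\Ma,k}.
\]
Let $\ell=l\circ\theta$, with $\theta$ as in Lemma \ref{normseries}. Then
$\ell'\in\OO_K[[X]]^\times$.

\begin{prop}\label{psirho}
For $0\ne a\in\mu$ we have
\begin{equation}\label{FE}
\rho(\theta(a))=-a\,\ell'(a)\,\psi(a).
\end{equation}
In particular every $\rho(x)$ is $C$-linear, and $\rho:F(\mu)\to W$ is a
homomorphism.
\end{prop}

\begin{proof}
Take $y\in\mu_1$ and put $a'=a\exp(qy)$. Write
$\ell=\sum_{\nu\ge1}b_\nu X^\nu/\nu$ with $b_\nu\in\OO_K$. Since
$y^j/j!\in\mu_1$ for all $j\ge1$,
\[
\ell(a')-\ell(a)
=\sum_{\nu\ge1}b_\nu a^\nu\sum_{j\ge1}\nu^{j-1}q^j\frac{y^j}{j!}=qy',
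\qquad y'\in a\,\ell'(a)\,y+q\mu_1 .
\]
The point $\theta(a')\ominus\theta(a)$ is divisible by $a'-a$, so it lies in
$\mu_1$, where $l$ is injective. Hence
$\theta(a')=\theta(a)\oplus[q](\exp_F y')$.

Write $\langle b,x\rangle=(\{a_1,\dots,a_{d-1},b\},x)^i_{\Ma,t}$. Lemma
\ref{normseries} gives
$\langle a',\theta(a')\rangle=\langle a,\theta(a)\rangle=0$. By bilinearity,
\[
q\,\langle\exp y,\theta(a)\rangle+q\,\langle a,\exp_F y'\rangle
+q^2\langle\exp y,\exp_F y'\rangle=0\quad\text{in }C/\pi^t .
\]
Reduce modulo $q\pi^k$ and divide by $q$. As $\pi^k\mid q$, the last term
disappears and $y'$ may be replaced by $a\ell'(a)y$. By (P2), what remains is
\eqref{FE} evaluated at $y$. The last assertion follows because $\theta$
permutes $\mu$.
\end{proof}

\section{Multidimensional derivations}\label{sec-der}

Let $\ee\in\kappa_t$, and let $\mathfrak{p}$ be the annihilator of $d\ee$ in
$\Omega_{\OO_{K_t}/\OO_K}$. In this section we assume, besides \eqref{A}, that
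\begin{equation}\label{B}
\pi^k\mid\mathfrak{p}.
\end{equation}

\subsection{Partial derivatives}

On $\OO_{\Ma_{(0)}}[X]$ let $\partial_d=d/dX$, and for $j<d$ let $\partial_j$
be termwise differentiation of the coefficients with respect to $T_j$.

\begin{lemma}\label{partials}
The rule $g(\pi_\Ma)\mapsto(\partial_jg)(\pi_\Ma)$ defines $\OO_K$-linear
derivations $\partial_j:\OO\to\OO/\pi^k$ for $1\le j\le d$. The class
$\partial_d\ee$ has a representative of valuation
$v(D(\Ma/K))-v(\mathfrak{p})$.
\end{lemma}

\begin{proof}
The field $E=M_{(0)}K_t$ is unramified over $K_t$. It is totally ramified over
$M_{(0)}$, because $\mathbb{F}$ is algebraically closed in the residue field of
$\Ma$. Let $\varpi$ be a uniformizer of $E$, with Eisenstein polynomial $Q$
over $M_{(0)}$, and write $\ee=G(\varpi)$ with $G\in\OO_{M_{(0)}}[X]$. We have
\[
\OO_E\otimes_{\OO_{K_t}}\Omega_{\OO_{K_t}/\OO_K}=\Omega_{\OO_E/\OO_{M_{(0)}}}
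=\big(\OO_E/Q'(\varpi)\big)\,d\varpi ,
\]
and $d\ee=G'(\varpi)\,d\varpi$ is nonzero by \eqref{B}. Therefore
$v(\mathfrak{p})=v(Q'(\varpi))-v(G'(\varpi))$. In particular
$\pi^k\mid Q'(\varpi)$.

Now write $\varpi=H(\pi_\Ma)$ with $H\in X\OO_{\Ma_{(0)}}[X]$. Then
$Q(H(X))=P(X)V(X)$ for some $V\in\OO_{\Ma_{(0)}}[X]$. Since $V(0)=Q(0)/P(0)$ is
a unit, so is $V(\pi_\Ma)$. Differentiating and evaluating at $\pi_\Ma$ gives
\begin{equation}\label{eisenstein}
Q'(\varpi)\,(\partial_jH)(\pi_\Ma)=V(\pi_\Ma)\,(\partial_jP)(\pi_\Ma).
\end{equation}
Thus $\pi^k$ divides every $(\partial_jP)(\pi_\Ma)$. As
$\OO=\OO_{\Ma_{(0)}}[X]/(P)$, the derivations are well defined. Finally,
$G'(\varpi)H'(\pi_\Ma)$ represents $\partial_d\ee$, and \eqref{eisenstein} with
$j=d$ shows that it has the stated valuation.
\end{proof}

The $\partial_j$ vanish on $\pi^k\OO$, so they obey the chain rule for power
series over $\OO_K$ evaluated on $\mu$. Define homomorphisms
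$\delta_j:\Ma^\times\to\OO/\pi^k$ by
\[
\delta_j(u)=T_j\,\partial_ju/u\quad(u\in\OO^\times),\qquad
\delta_j(T_d)=0\quad(j<d),\qquad\delta_d(T_d)=1.
\]
Then $a\,\delta_j(a)=T_j\,\partial_ja$ for every nonzero $a\in\OO$, and
$[\delta_j(T_r)]$ is the identity matrix. The logarithmic Jacobian is
\[
J(a_1,\dots,a_d)=\det[\delta_j(a_r)]_{1\le r,j\le d}\in\OO/\pi^k .
\]

\subsection{The Iwasawa map as a Jacobian}

\begin{prop}\label{jacobian}
Put $\omega=\pi_\Ma\Psi\{T_1,\dots,T_d\}\in W$.
\begin{enumerate}
\item For all $a_1,\dots,a_d\in\Ma^\times$ we have
$\pi_\Ma\Psi\{a_1,\dots,a_d\}=J(a_1,\dots,a_d)\,\omega$.
\item If $\rho$ is formed with $a_j=T_j$ for $j<d$, then
$\rho(x)=-l'(x)(\partial_dx)\,\omega$ for all $x\in F(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_1,\dots,a_{d-1}$ be arbitrary, and define
\[
\psi_0(a)=\sum_{j=1}^d\delta_j(a)\,\psi(T_j),\qquad
\rho_0(x)=-l'(x)\sum_{j=1}^dT_j(\partial_jx)\,\psi(T_j).
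\]
Both maps are homomorphisms; for $\rho_0$, differentiate
$l(X\oplus Y)=l(X)+l(Y)$. By the chain rule they satisfy \eqref{FE}. Hence so
do the homomorphisms $\psi_1=\psi-\psi_0$ and $\rho_1=\rho-\rho_0$:
\begin{equation}\label{FE1}
\rho_1(\theta(a))=-a\,\ell'(a)\,\psi_1(a)\qquad(0\ne a\in\mu).
\end{equation}

We claim that $\rho_1=0$. Let $\Gamma\subset\Ma^\times$ be the subgroup
generated by $T_1,\dots,T_d$ and the $q$th powers. The map $\psi_1$ vanishes on
$\Gamma$, so by \eqref{FE1} the map $\rho_1$ vanishes on
$\theta(\Gamma\cap\mu)$. It also vanishes on $\theta(\pi^k\OO)=\pi^k\OO$, since
$\pi^kW=0$. The residue field is spanned over its subfield of $q$th powers by
the monomials in $\overline T_1,\dots,\overline T_{d-1}$. Thus
$\Gamma\cap\mu^s$ generates the group $\mu^s/\mu^{s+1}$ for each $s\ge1$. On
this quotient $\oplus$ is addition and $\theta$ is multiplication by the unit
$\theta'(0)$. So if $\rho_1$ vanishes on $F(\mu^{s+1})$, it vanishes on
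$F(\mu^s)$. The claim follows by descending induction on $s$.

Now \eqref{FE1} gives $\pi_\Ma\psi_1(a)=0$ for every uniformizer $a$. The
uniformizers generate $\Ma^\times$, so for all $a_d\in\Ma^\times$
\[
\pi_\Ma\Psi\{a_1,\dots,a_d\}
=\sum_{j=1}^d\delta_j(a_d)\,\pi_\Ma\Psi\{a_1,\dots,a_{d-1},T_j\}.
\]
By skew-symmetry the same expansion holds in each entry. As $p$ is odd, $\Psi$
kills every symbol with two equal entries. Expanding all the entries therefore
proves (1). In the situation of (2) we have $\psi(T_j)=0$ for $j<d$, and the
assertion is the equality $\rho=\rho_0$.
\end{proof}

\section{Deduction of the formulae}\label{sec-main}

\subsection{The Artin--Hasse-type formula}

\begin{prop}\label{artinhasse}
Assume \eqref{A} and let $\ee\in\kappa_t$. There is $c\in R$, unique modulo
$\pi^kR$, such that
\begin{equation}\label{AH}
(\{T_1,\dots,T_{d-1},u\},\ee)^i_{\Ma,k}=\T(c\log u)
\qquad\text{for all }u\in1+\mu_1 .
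\end{equation}
It can be chosen in the one-dimensional local field $E=M_{(0)}K_t$.
\end{prop}

\begin{proof}
Uniqueness is the injectivity of \eqref{embedding}. Put
$\Ea_j=E\{\{T_1\}\}\cdots\{\{T_j\}\}$ and $\Ea=\Ea_{d-1}\subset\Ma$, and
consider
\[
\lambda(y)=(\{T_1,\dots,T_{d-1},\exp y\},\ee)^i_{\Ea,k}
\qquad(y\in\mu_{\Ea,1}).
\]
This map is $C$-linear, by Proposition \ref{psirho} for the field $\Ea$. We
show that $\lambda(y)=\lambda(\ct y)$.

Fix $j$ with $1\le j<d$. For $y=\sum y_\nu T_j^\nu\in\mu_{\Ea_j,1}$, where
$y_\nu\in\Ea_{j-1}$, put $Uy=\sum y_{2\nu}T_j^\nu$. The substitution
$\phi:T_j\mapsto T_j^2$ is an isomorphism of $\Ea$ onto a subfield $\Ea'$ of
index $2$, and it fixes $E$. The conjugation of $\Ea/\Ea'$ is
$T_j\mapsto-T_j$, so $N_{\Ea/\Ea'}(\exp y)=\phi(\exp 2Uy)$. By
\eqref{projection},
\[
N_{\Ea/\Ea'}\{T_1,\dots,T_j^2,\dots,T_{d-1},\exp y\}
=\phi\{T_1,\dots,T_{d-1},\exp 2Uy\}.
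\]
Pairing with $\ee$ and using (P1) and (P3), we get $2\lambda(y)=2\lambda(Uy)$.
Since $p$ is odd, $\lambda$ vanishes on $(1-U)\mu_{\Ea_j,1}$.

Given $y$, define $w=\sum_{\nu\ne0}w_\nu T_j^\nu$ by
\[
w_\nu=\sum_{s\ge0}y_{2^s\nu}\quad(\nu<0),\qquad
w_\nu=-\sum_{s\ge1,\ 2^s\mid\nu}y_{\nu/2^s}\quad(\nu>0).
\]
The first sum converges and tends to $0$ as $\nu\to-\infty$, because $y_\nu$
does. The second sum is finite. Also $v(w_\nu)\ge v(y)$ for all $\nu$, so
$w\in\mu_{\Ea_j,1}$. For $\nu\ne0$ we have $w_\nu-w_{2\nu}=y_\nu$, that is,
$(1-U)w=y-y_0$. Hence $\lambda(y)=\lambda(y_0)$. Applying this for
$j=d-1,\dots,1$ in turn gives $\lambda=\lambda\circ\ct$.

The $C$-module $\mu_{E,1}$ is free of finite rank, so the restriction of
$\lambda$ to it lifts to a $C$-linear map into $C$. The trace form of $E/S$ is
nondegenerate, so this lift is $y\mapsto\Tr_{E/S}(cy)$ for some $c\in E$. For
$y\in\mu_1$ we have $\Tr_{\Ma/\Ea}y\in\mu_{\Ea,1}$, and \eqref{trace} gives
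\[
\T(cy)=\Tr_{E/S}\big(c\cdot\ct(\Tr_{\Ma/\Ea}y)\big)\in C .
\]
Thus $c\in R$, and $\T(cy)$ reduces to $\lambda(\Tr_{\Ma/\Ea}y)$ modulo
$\pi^k$. Since $\exp(\Tr_{\Ma/\Ea}y)=N_{\Ma/\Ea}(\exp y)$, this is the left
side of \eqref{AH} for $u=\exp y$, by \eqref{projection} and (P1).
\end{proof}

\subsection{Main formulae}

Let $\La\supset K_n$ be a $d$-dimensional local field with absolute
ramification index $e_\La=1/v(\pi_\La)$, and put
\begin{equation}\label{level}
m=n+2+\left\lfloor\varrho\log_p\frac{e_\La}{p-1}+\frac{\varrho}{p-1}
\right\rfloor .
\end{equation}
Take $k\ge1$, $t\ge2k+\varrho-1$ and a finite extension $\Ma$ of
$\La(\kappa_t)$. Take $\ee\in\kappa_t$ and a real number $c_1$ such that the
annihilator $\mathfrak{p}$ of $d\ee$ has $v(\mathfrak{p})\ge t/\varrho-c_1$.
Assume that
\begin{equation}\label{bounds}
t-k\ge\varrho c_1,\qquad t+k\ge m+\varrho c_1+\varrho\,v(D(\Ma/K)).
\end{equation}
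For $t=2k+\varrho+1$, $\Ma=\La(\kappa_t)$ and Kolyvagin's constant $c_1$, these
are the hypotheses of \cite{Fl} Theorem 5.3.1. They can be met for all large
$k$ (cf.\ \S\ref{choice}). Let $c\in R$ satisfy \eqref{AH}, and let
$\mathfrak{b}\in\OO$ represent $\partial_d\ee$. This makes sense because the
first inequality of \eqref{bounds} implies \eqref{B}.

\begin{thm}\label{main}
Under these assumptions the following hold.
\begin{enumerate}
\item The congruence
$l'(\ee)\,\mathfrak{b}\,\gamma\equiv-c\pmod{(\pi^k/\pi_\Ma)R}$ has a solution
$\gamma\in R$. Every solution lies in $\pi_\Ma R$, and its class modulo
$(\pi^m/\pi_\Ma)R$ is independent of the choices of $c$, $\mathfrak{b}$ and
$\gamma$. Thus
\[
\mathfrak{D}(a_1,\dots,a_d)=T_1\cdots T_{d-1}\det[\partial_ja_r]\,\gamma
\]
is a well-defined $d$-dimensional derivation $\OO^d\to R/(\pi^m/\pi_\Ma)R$,
that is, it is alternating and is a derivation over $\OO_K$ in each variable.

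\item Its logarithmic derivative
\[
\mathfrak{Dlog}\{a_1,\dots,a_d\}=J(a_1,\dots,a_d)\,\gamma/\pi_\Ma
\]
defines a homomorphism $K_d(\Ma)\to R/(\pi^m/\pi_\Ma^2)R$.

\item For all $\alpha\in K_d(\Ma)$, all $x\in F(\mu_\La)$ and every
representative of $\mathfrak{Dlog}(\alpha)$,
\begin{equation}\label{formula}
(N_{\Ma/\La}\alpha,x)^i_{\La,n}
=\T_{\Ma/S}\big(\mathfrak{Dlog}(\alpha)\,l(x)\big)\quad\text{in }C/\pi^n .
\end{equation}
When the standard subfields of $\La$ and $\Ma$ are compatible, the right side
equals $\T_{\La/S}\big(\Tr_{\Ma/\La}(\mathfrak{Dlog}(\alpha))\,l(x)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{small} we have $m>n$. By Lemma \ref{partials} and the second
inequality of \eqref{bounds}, one representative of $\partial_d\ee$ divides
$\pi^{k-m}$. Hence $m\le k$, and all representatives do so. Putting
$b=l'(\ee)\mathfrak{b}$, we get
\begin{equation}\label{b}
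b\mid\pi^{k-m}.
\end{equation}
Moreover $\pi^k\mid P'(\pi_\Ma)$ by \eqref{eisenstein}. So $\deg P\ge2$, and
therefore $\pi_\Ma^2\mid\pi$.

(1) View $R/\pi^kR$ as a submodule of $W$ through \eqref{embedding}. Formula
\eqref{AH} and Proposition \ref{jacobian} (2) give
\begin{equation}\label{c}
c=\rho(\ee)=-b\,\omega=-b\,\pi_\Ma\Psi\{T_1,\dots,T_d\}\quad\text{in }W.
\end{equation}
Consequently $\pi^k/(b\pi_\Ma)\in\OO$ annihilates $c$ in $R/\pi^kR$, which
means that $c\in b\pi_\Ma R$. So $\gamma_0=-c/b\in\pi_\Ma R$ is a solution. If
$\gamma\in R$ is any solution, for any choice of $c$ and $\mathfrak{b}$, then
$b(\gamma-\gamma_0)\in(\pi^k/\pi_\Ma)R$. By \eqref{b},
$\gamma-\gamma_0\in(\pi^m/\pi_\Ma)R\subset\pi_\Ma R$. The assertion on
$\mathfrak{D}$ now follows from Lemma \ref{partials}.

(2) We may take $\gamma=\gamma_0$. By \eqref{c} and \eqref{b}, the functional
$\omega-\gamma$ is killed by $\pi^{k-m}$. In other words
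$\omega(y)\equiv\T(\gamma y)\pmod{\pi^m}$ for all $y\in\mu_1$. Let
$\alpha=\{a_1,\dots,a_d\}$ and $\Lambda=J(a_1,\dots,a_d)\gamma/\pi_\Ma$, where
$J$ is lifted to $\OO$. Evaluating Proposition \ref{jacobian} (1) at
$y=l(x)/\pi_\Ma$ gives
\begin{equation}\label{deep}
(\alpha,x)^i_{\Ma,m}=\T(\Lambda\,l(x))\qquad\text{for all }
x\in F(\pi_\Ma\mu_1).
\end{equation}
This identity determines $\Lambda$ modulo $(\pi^m/\pi_\Ma)R$, and its left side
is additive in $\alpha\in K_d(\Ma)$. Hence $\alpha\mapsto\Lambda$ extends to a
homomorphism $K_d(\Ma)\to R/(\pi^m/\pi_\Ma)R$, and \eqref{deep} holds for every
$\alpha$. Its reduction modulo $(\pi^m/\pi_\Ma^2)R$ is $\mathfrak{Dlog}$.

(3) Let $x\in F(\mu_\La)$. Lemma \ref{small} gives $[\pi^{m-n-1}](x)\in\mu_1$.
Hence $\pi^{m-n-1}l(x)\in\mu_1$, and \eqref{deep} applies to
$[\pi^{m-n}](x)\in\pi\mu_1$:
\[
\pi^{m-n}(\alpha,x)^i_{\Ma,m}\equiv\pi^{m-n}\,\T(\Lambda\,l(x))\pmod{\pi^m}.
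\]
Dividing by $\pi^{m-n}$ and using (P2) and (P1), we find that
$\T(\Lambda\,l(x))$ lies in $C$ and reduces to
$(N_{\Ma/\La}\alpha,x)^i_{\La,n}$. Another representative of
$\mathfrak{Dlog}(\alpha)$ differs from $\Lambda$ by an element of
$(\pi^m/\pi_\Ma^2)R\subset\pi^{m-1}R$. This changes the trace by an element of
$\pi^n\T(R\mu_1)\subset\pi^nC$, so \eqref{formula} is proved. The last
assertion follows from $\T_{\Ma/S}=\T_{\La/S}\circ\Tr_{\Ma/\La}$ and
$l(x)\in\La$.
\end{proof}

\begin{remark}
The objects in the theorem are those of \cite{Fl}, where $R$, $c$, $\gamma$,
$\mathfrak{D}$ and $\mathfrak{Dlog}$ are written $R_{\Ma,1}$,
$\overline c_{\beta:i}$, $\gamma_i$, $\mathfrak{D}^i_{\Ma,m}$ and
$\mathfrak{Dlog}^i_{\Ma,m}$ (Definitions 5.2.1 and 5.2.2 there). Three of the
definitions look different.
\begin{itemize}
\item There $D(\Ma/K)$ is the inverse of the dual of $\OO$ for $\T_{\Ma/K}$.
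Testing against monomials shows that $\OO_{\Ma_{(0)}}$ is self-dual, so this is
the different $P'(\pi_\Ma)\OO$ of $\Ma/\Ma_{(0)}$.
\item There $\mathfrak{b}$ is defined by
$dT_1\wedge\dots\wedge dT_{d-1}\wedge d\ee
=\mathfrak{b}\,dT_1\wedge\dots\wedge dT_d$. Applying
$\partial_1\wedge\dots\wedge\partial_d$ shows that it represents
$\partial_d\ee$.
\item There $\mathfrak{Dlog}$ is the multilinear alternating map that equals
$\mathfrak{D}(a_1,\dots,a_d)/(a_1\cdots a_d)$ when $a_1,\dots,a_{d-1}$ are
units and $a_d$ is a unit or $\pi_\Ma$. The map $J\gamma/\pi_\Ma$ has these
properties.
\end{itemize}
The transitivity of the generalized trace is used throughout \cite{Fl} (cf.\
\S 3.1 there), which presupposes compatible choices for $\La$ and $\Ma$. We
have made this explicit in the last sentence of the theorem. Formula
\eqref{formula} itself holds without it.
\end{remark}

\section{Appendix}

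\subsection{The level $m$}

The next estimate is \cite{Ko} Proposition 6.2; we include its short proof.

\begin{lemma}\label{small}
Let $\La\supset K_n$, let $m$ be as in \eqref{level}, and put $s=m-n-1$. Then
$s\ge1$ and $[\pi^s](\mu_\La)\subset\mu_{\La,1}$.
\end{lemma}

\begin{proof}
The series $[\pi](X)/X$ has constant term $\pi$ and at least $p-1$ zeros in
$\mu_\La$. Hence $e_\La\ge p-1$, and
$s/\varrho>\log_p(e_\La/(p-1))+1/(p-1)>0$.

Write $[\pi^s]=\sum_{\nu\ge1}g_\nu X^\nu$. Differentiating
$l\circ[\pi^s]=\pi^sl$ gives $\pi^s\mid\nu g_\nu$. Let $x\in\mu_\La$. If
$v(g_\nu)\ge1/(p-1)$, then $g_\nu x^\nu\in\mu_{\La,1}$. Otherwise
$\nu\ge p^{v(\nu)}>e_\La/(p-1)$, and already $x^\nu\in\mu_{\La,1}$.
\end{proof}

\subsection{The levels $k$ and $t$}\label{choice}

This subsection is not used in the proof of Theorem \ref{main}. It shows, as in
\cite{Fl} \S 5.3, that the hypotheses can be met. By \cite{Ko} Proposition 5.3
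there are constants $c_1,c_2$, depending only on $(F,\pi)$, such that for every
$t$
\[
v(D(K_t/K))\le t/\varrho+\log_2(t)/(p-1)+c_2,
\]
and such that some basis vector $\ee$ of $\kappa_t$ has
$v(\mathfrak{p})\ge t/\varrho-c_1$.

Take $t=2k+\varrho+1$ and $\Ma=\La(\kappa_t)$. The different of $\Ma/\La$
divides that of $K_t/K$. So if the standard subfields are compatible, then
$v(D(\Ma/K))\le v(D(K_t/K))+v(D(\La/K))$, and \eqref{bounds} follows from
\[
\frac{k}{\varrho}\ge\frac{m}{\varrho}+\frac{\log_2(2k+\varrho+1)}{p-1}
+c_1+c_2+v(D(\La/K)),\qquad k+\varrho+1\ge\varrho c_1 .
\]
These are the explicit bounds of \cite{Fl}, and they hold for all large $k$.

In general, $\La(\kappa_t)$ has degree at most $[\La:\La_{(0)}]$ over the
standard field $\La_{(0)}K_t$. Hence from some $t_0$ on the residue field of
$\La(\kappa_t)$ grows only by extension of its finite field of constants. For
$t\ge t_0$ we may then choose the standard subfield of $\La(\kappa_t)$
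compatibly with that of $\La(\kappa_{t_0})$, and the same bounds apply with
$D(\La(\kappa_{t_0})/K)$ in place of $D(\La/K)$.

\end{document}
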